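# A short proof of Stopar's theorem on measure-inducing quasi-copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stopar proved that a bivariate quasi-copula induces a signed measure if and only if it is the sum of a series of multiples of copulas whose induced measures converge in total variation. We give a one-page proof that uses only textbook measure theory and writes the copulas down explicitly. The proof works in every dimension. It also shows that the coefficients can be fixed in advance: any conditionally convergent series with sum 1 will do.

## 1. Introduction

Let $I=[0,1]$ and $d\ge 2$. A function $Q\colon I^d\to I$ is a *quasi-copula* if

- $Q(x)=0$ whenever some coordinate of $x$ is $0$;
- $Q(x)=x_i$ whenever all coordinates other than $x_i$ equal $1$;
- $Q$ is nondecreasing and 1-Lipschitz in each variable.

We say that $Q$ *induces* the signed Borel measure $\mu$ if $Q(x)=\mu([0,x_1]\times\dots\times[0,x_d])$ for all $x$, that is, if $Q$ is the distribution function of $\mu$. Such a measure is finite, because $\mu(I^d)=1$.

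A *copula* $C$ is the distribution function of a positive Borel measure $\mu_C$ on $I^d$ whose one-dimensional marginals all equal Lebesgue measure $\lambda$. We call $\mu_C$ a *copula measure*.

Not every quasi-copula induces a signed measure [3], and Problem 4 of the survey [1] asks which ones do. For $d=2$, Stopar gave the following answer.

**Theorem 1** (Stopar [5, Theorem 1]). *For a bivariate quasi-copula $Q$, the following are equivalent.*

*(i) $Q$ induces a signed Borel measure on $I^2$.*

*(ii) There are copulas $C_n$ and real numbers $\gamma_n$ such that $\sum_{n\ge1}\gamma_nC_n$ converges uniformly to $Q$, and $\sum_{n\ge1}\gamma_n\mu_{C_n}$ converges in total variation to a finite signed measure.*

### Earlier work

Dolinar, Kuzma and Stopar [2] showed that every bivariate quasi-copula is a uniformly convergent series of multiples of copulas. They also characterized the bivariate quasi-copulas that are linear combinations of two copulas [2, Theorem 10].

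To my knowledge, the proof in [5] is the only previous proof of Theorem 1. It passes through thirteen lemmas. It selects exceptional dyadic strips, interpolates $Q$ bilinearly across them, and computes and estimates the measures of the resulting quasi-copulas. It then applies [2, Theorem 10] to each of these. Finally it forms a telescoping series and subdivides the terms so that the brackets can be removed.

### What is new

The proof below uses no dyadic construction, no interpolation, no removal of brackets, and no result of [2] or [5]. It also gives a stronger statement. Call a real sequence $(\gamma_n)_{n\ge1}$ *admissible* if

$$\sum_{n\ge1}\gamma_n=1\qquad\text{and}\qquad\sum_{n\ge1}|\gamma_n|=\infty .$$

An example is $\gamma_n=(-1)^{n+1}/(n\log 2)$.

**Theorem 2.** *Fix any admissible sequence $(\gamma_n)$. If a bivariate quasi-copula $Q$ induces a signed measure $\mu$, then there are copulas $C_n$ such that $\mu=\sum_{n\ge1}\gamma_n\mu_{C_n}$ in total variation.*

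Section 2 contains the complete proofs of Theorems 1 and 2. The later sections are supplements. Section 3 extends both theorems to every dimension, and Section 4 shows that admissibility cannot be weakened.

### Credit for ideas

Step 1 below begins by showing that $|\mu|$ has absolutely continuous marginals. Stopar obtains this fact as a consequence of his theorem [5, Theorem 19]. We prove it first, by applying to every null set the Lipschitz argument that he applies to one particular null set [5, Lemma 9]. The operator in Step 2 is the familiar double centring. Rüschendorf [4] used it, for densities, to construct distributions with given marginals.

## 2. The proof

All sets, functions and measures are Borel. For a finite signed measure $\nu$ on $I^2$, write $\nu=\nu^+-\nu^-$ for its Jordan decomposition, $|\nu|=\nu^++\nu^-$ for its variation, and $\|\nu\|=|\nu|(I^2)$ for its total variation norm. Its marginals are

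$$\nu^{(1)}(A)=\nu(A\times I),\qquad \nu^{(2)}(A)=\nu(I\times A).$$

We write $h\nu$ for the measure with density $h$ with respect to $\nu$, and we put $\pi=\lambda\otimes\lambda$.

By Dynkin's lemma, a finite signed measure is determined by its distribution function. In particular, if $Q$ induces $\mu$, then $\mu^{(1)}=\mu^{(2)}=\lambda$.

The plan is to cut $\mu$ into slices $\gamma_n\nu_n$, where each $\nu_n$ is positive and has small marginals. A single affine formula then turns every $\nu_n$ into a copula measure.

### Proof of Theorem 2

**Step 1. There is a function $w\colon I^2\to(0,1]$ such that both marginals of $w|\mu|$ are at most $\lambda/2$.**

Fix $y\in I$. The signed measure $A\mapsto\mu(A\times[0,y])$ has distribution function $Q(\cdot,y)$, which is Lipschitz and vanishes at $0$. This measure is therefore absolutely continuous with respect to $\lambda$. So if $\lambda(N)=0$, then

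$$\mu\big((N\cap[0,x])\times[0,y]\big)=0\qquad\text{for all }x,y\in I .$$

The restriction of $\mu$ to $N\times I$ thus has distribution function $0$, and so it is the zero measure. That is, $|\mu|(N\times I)=0$. By symmetry, $|\mu|(I\times N)=0$.

By the Radon–Nikodym theorem, the two marginals of $|\mu|$ have densities $f,g\colon I\to[0,\infty)$. Put

$$w(x,y)=\frac1{1+2f(x)+2g(y)} .$$

Then

$$\int_{A\times I}w\,d|\mu|\le\int_A\frac{f}{1+2f}\,d\lambda\le\frac{\lambda(A)}2 ,$$

and likewise for the second marginal.

**Step 2. A formula for copula measures.**

For a finite signed measure $\nu$, define

$$P\nu=\nu-\nu^{(1)}\otimes\lambda-\lambda\otimes\nu^{(2)}+\nu(I^2)\,\pi .$$

Directly from this formula, $P$ is linear, $\|P\nu\|\le4\|\nu\|$, both marginals of $P\nu$ vanish, and $P\mu=\mu-\pi$. Moreover,

$$0\le\nu\le w|\mu|\quad\Longrightarrow\quad\pi+P\nu\ \text{ is a copula measure.}\tag{1}$$

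Indeed, both marginals of $\pi+P\nu$ equal $\lambda$, and

$$\pi+P\nu=\nu+\big(\tfrac12\lambda-\nu^{(1)}\big)\otimes\lambda+\lambda\otimes\big(\tfrac12\lambda-\nu^{(2)}\big)+\nu(I^2)\,\pi$$

is a sum of four nonnegative measures, by Step 1.

**Step 3. Slicing.**

For $n\ge0$ put

$$a_n=\sum_{k=1}^n\max(\gamma_k,0),\qquad b_n=\sum_{k=1}^n\max(-\gamma_k,0).$$

Since $a_n-b_n\to1$ and $a_n+b_n\to\infty$, both sequences tend to infinity. Define

$$\sigma_n=\min(1,a_nw)\,\mu^+-\min(1,b_nw)\,\mu^- .$$

Then $\sigma_0=0$. Since $w>0$ everywhere, dominated convergence gives $\|\sigma_n-\mu\|\to0$.

In passing from $\sigma_{n-1}$ to $\sigma_n$, only the first minimum can change if $\gamma_n\ge0$, and only the second if $\gamma_n<0$. In either case, that minimum increases by an amount between $0$ and $|\gamma_n|w$. Hence

$$\sigma_n-\sigma_{n-1}=\gamma_n\nu_n\qquad\text{with}\qquad0\le\nu_n\le w|\mu| ,$$

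where we take $\nu_n=0$ if $\gamma_n=0$. By (1), there are copulas $C_n$ with $\mu_{C_n}=\pi+P\nu_n$. Since $P$ is linear and bounded,

$$\sum_{k=1}^n\gamma_k\mu_{C_k}=\Big(\sum_{k=1}^n\gamma_k\Big)\pi+P\sigma_n\ \longrightarrow\ \pi+P\mu=\mu$$

in total variation. ∎

### Proof of Theorem 1

We have $|\nu([0,x]\times[0,y])|\le\|\nu\|$ for every finite signed measure $\nu$. So if $\sum\gamma_n\mu_{C_n}$ converges in total variation to a measure $\mu$, then $\sum\gamma_nC_n$ converges uniformly to the distribution function of $\mu$.

If (ii) holds, this distribution function must be $Q$, which gives (i). If (i) holds, the same observation and Theorem 2, with $\gamma_n=(-1)^{n+1}/(n\log2)$, give (ii). ∎

## 3. Every dimension

The same argument identifies exactly which signed measures with uniform marginals have such an expansion. Here "marginal" always means one-dimensional marginal, and $\nu^{(i)}$ is the $i$-th marginal of $\nu$.

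**Theorem 3.** *Let $d\ge2$, let $(\gamma_n)$ be admissible, and let $\mu$ be a finite signed measure on $I^d$ whose marginals all equal $\lambda$. The following are equivalent.*

*(a) All marginals of $|\mu|$ are absolutely continuous with respect to $\lambda$.*

*(b) There are $d$-variate copulas $C_n$ such that $\mu=\sum_{n\ge1}\gamma_n\mu_{C_n}$ in total variation.*

*Both conditions hold whenever $\mu$ is induced by a quasi-copula. Consequently, Theorems 1 and 2 hold in every dimension $d\ge2$.*

*Proof.* (a) ⇒ (b). Let $f_i\colon I\to[0,\infty)$ be a density of the $i$-th marginal of $|\mu|$, and put

$$w(x)=\Big(1+d\sum_{i=1}^d f_i(x_i)\Big)^{-1}.$$

Since $f_i/(1+d\,f_i)\le1/d$, every marginal of $w|\mu|$ is at most $\lambda/d$.

Let $\pi=\lambda^{\otimes d}$. For a finite signed measure $\rho$ on $I$, let $L_i\rho$ be the product measure on $I^d$ whose $i$-th factor is $\rho$ and whose other factors are $\lambda$. Define

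$$P\nu=\nu-\sum_{i=1}^dL_i\nu^{(i)}+(d-1)\,\nu(I^d)\,\pi .$$

Then $P$ is linear, $\|P\nu\|\le2d\,\|\nu\|$, and $P\mu=\mu-\pi$. The $j$-th marginal of $L_i\nu^{(i)}$ is $\nu^{(j)}$ if $i=j$, and is $\nu(I^d)\lambda$ otherwise. Hence all marginals of $P\nu$ vanish. If $0\le\nu\le w|\mu|$, then

$$\pi+P\nu=\nu+\sum_{i=1}^dL_i\big(\tfrac1d\lambda-\nu^{(i)}\big)+(d-1)\,\nu(I^d)\,\pi\ \ge\ 0 .$$

Thus (1) holds, and Step 3 applies word for word.

(b) ⇒ (a). We argue as in [5, Theorem 19]. Let $\lambda(N)=0$. Every Borel subset of $\{x:x_i\in N\}$ is null for each $\mu_{C_n}$, and hence has $\mu$-measure zero. Therefore $|\mu|(\{x:x_i\in N\})=0$.

Now let $\mu$ be induced by a quasi-copula $Q$. Its marginals equal $\lambda$, by the boundary values of $Q$. For fixed $x_2,\dots,x_d$, the measure

$$A\mapsto\mu(A\times[0,x_2]\times\dots\times[0,x_d])$$

has a Lipschitz distribution function vanishing at $0$, so it is absolutely continuous. If $\lambda(N)=0$, the restriction of $\mu$ to $N\times I^{d-1}$ therefore has distribution function $0$, and so $|\mu|(N\times I^{d-1})=0$. The same holds in every coordinate, which proves (a).

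This gives Theorem 2 in dimension $d$. Theorem 1 follows from it exactly as in Section 2. ∎

## 4. The condition on the coefficients is sharp

This section alone uses a result from the literature on quasi-copulas. By [2, Example 13], there is a bivariate quasi-copula $Q_0$ that induces a signed measure $\mu_0$ but is not a linear combination of two copulas.

**Proposition 4.** *Let $d\ge2$ and let $(\gamma_n)$ be a real sequence. Suppose that every signed measure induced by a $d$-variate quasi-copula can be written as $\sum\gamma_n\mu_{C_n}$, in total variation, for some copulas $C_n$. Then $(\gamma_n)$ is admissible.*

*Proof.* The function $Q(x)=Q_0(x_1,x_2)\,x_3\cdots x_d$ is a quasi-copula, and it induces $\mu_0\otimes\lambda^{\otimes(d-2)}$. By hypothesis, $Q=\sum\gamma_nC_n$ for some copulas $C_n$. Evaluating at $(1,\dots,1)$ gives $\sum\gamma_n=1$.

Suppose that $\sum|\gamma_n|<\infty$. We may then sum the terms with positive and negative coefficients separately. A countable convex combination of copulas is a copula, so $Q=\alpha A-\beta B$ for some copulas $A,B$ and numbers $\alpha,\beta\ge0$. Setting $x_3=\dots=x_d=1$ expresses $Q_0$ as a linear combination of two copulas, a contradiction. ∎

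## References

[1] J. J. Arias-García, R. Mesiar and B. De Baets, *A hitchhiker's guide to quasi-copulas*, Fuzzy Sets and Systems 393 (2020), 1–28.

[2] G. Dolinar, B. Kuzma and N. Stopar, *Quasi-copulas as linear combinations of copulas*, Fuzzy Sets and Systems (2024); arXiv:2311.03870.

[3] J. Fernández-Sánchez, J. A. Rodríguez-Lallena and M. Úbeda-Flores, *Bivariate quasi-copulas and doubly stochastic signed measures*, Fuzzy Sets and Systems 168 (2011), 81–88.

[4] L. Rüschendorf, *Construction of multivariate distributions with given marginals*, Annals of the Institute of Statistical Mathematics 37 (1985), 225–233.

[5] N. Stopar, *Bivariate measure-inducing quasi-copulas*, Fuzzy Sets and Systems 492 (2024), 109068; arXiv:2404.04560. Statement numbers refer to the arXiv version.
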